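\documentclass[a4paper,11pt]{article}
\usepackage[width=16cm,top=2.5cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\cOm}{\overline{\Omega}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathrm{n}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\calB}{\mathcal{B}}
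\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}_m}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{Viscoelastic phase separation with degenerate mobility:\\
convergence of minimising movements without flow interchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

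\begin{document}
\maketitle

\begin{abstract}
Gau, Hopf and Liero proved that a minimising movement scheme for viscoelastic phase separation with degenerate concave mobility converges to weak solutions obeying the energy-dissipation inequality.
We give a simpler proof of their theorem.
Each minimiser is compared with an explicit competitor, obtained by running the linear heat flow for a time $\ve^{3/2}$ and then making one forward Euler step of size $\ve$.
This comparison yields both the constitutive fluxes and the evolution equation.
It replaces the flow interchange technique, the evolution variational inequalities behind it, and the analysis of a nonlinear auxiliary equation.
The entropy is treated only after the limit passage.
As a by-product, the entropy-dissipation inequality becomes an equality, and neither this equality nor the strong convergence of the stress variable requires extra hypotheses.
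\end{abstract}

\emph{Keywords: }Cahn--Hilliard equation, viscoelastic phase separation, minimising movements, concave mobility, Neumann heat kernel

\emph{MSC 2020: }35K65, 35A15, 49Q22, 35K08

\section{Introduction}

When a polymer solution demixes, the slowly relaxing polymer builds up a stress that acts back on the diffusion.
Zhou, Zhang and E~\cite{ZZE06} modelled this effect by coupling a Cahn--Hilliard equation for the concentration $u$ to a relaxation law for a bulk stress $q$.
Let $A$ be the bulk modulus and $K(r):=\int_0^rA$.
In terms of the variable $z=q+K(u)$ of Gau and Hopf~\cite{GH25}, we consider in $(0,\infty)\times\Om$ the system
\begin{equation}\label{eq:VPS}\tag{\textsf{VPS}}
\begin{aligned}
\pa_tu&=-\divv\bj, &\qquad \bj&=-m(u)\nabla\bigl(-\Delta u+F'(u)-A(u)q\bigr),\\
\pa_tz&=-q/\tau(u), & q&=z-K(u),
\end{aligned}
\end{equation}
with $\bj\cdot\n=\nabla u\cdot\n=0$ on $\pa\Om$.
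The concentration ranges between $0$ and $M\in(0,+\infty]$, and the mobility $m$ is concave and vanishes at the finite endpoints.

Formally, \eqref{eq:VPS} is a gradient flow in which changes of $u$ are measured by the transport distance $\W$ of~\cite{DNS09,LM10}.
Gau, Hopf and Liero~\cite[Theorem~2.11]{GHL26} proved that the associated semi-implicit minimising movement scheme converges, along subsequences, to weak solutions satisfying the energy-dissipation inequality.
Under stronger hypotheses they also obtained an entropy-dissipation inequality.
The aim of this paper is a simpler proof of that theorem in its full generality.

The obstacle is the first variation of $\W^2$.
For nonlinear $m$ one cannot use transport maps, and the natural perturbation $u-\ve\divv(m(u)\bz)$ may violate the bounds on $u$.
Following Lisini, Matthes and Savar\'e~\cite{LMS12}, the proof in~\cite{GHL26} therefore applies the flow interchange technique of~\cite{MMS09} to the heat flow and to a viscous nonlinear conservation law.
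This requires an evolution variational inequality for each of the two flows~\cite{CLSS10,LMS12}, a regularity theory for the second one, and a regularisation of $F$ in order to differentiate the energy along it.
The conclusion of~\cite{GHL26} asks for a derivation of the weak formulation that avoids flow interchange.

We give such a derivation.
It rests on the observation that a perturbation of the size of the time step suffices, and that on this scale a small amount of smoothing has negligible cost.
The only theorems on $\W$ that we quote are the triangle inequality and lower semicontinuity.
The remaining input consists of classical facts about the Neumann heat kernel.
We retain three ideas from~\cite{GHL26}: the use of De\,Giorgi's interpolant (see also~\cite{AGS08,KL22}), the control of $\Delta u$ by the metric slope through the heat flow, and the construction of the discrete fluxes by Riesz representation.

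Let us mention some related recent work.
Heinze, Hopf and Liero~\cite{HHL26} dispense with flow interchange for linear mobility, where a first-variation formula for the Wasserstein distance is available.
Matthes and Pazukhina~\cite{MP26} vary curves directly in a weighted energy-dissipation functional on the one-dimensional torus; for nonlinear mobility they regularise the denominator of the action.
Murai~\cite{Mur26} extends the evolution variational inequality to non-convex domains.

\paragraph{Outline.}
Section~\ref{sec:main} states the theorem and describes the method.
Section~\ref{sec:prelim} collects facts on the distance, the heat semigroup and the constitutive relation.
The competitor is introduced and applied in Section~\ref{sec:discrete}, and the limit is taken in Section~\ref{sec:limit}.

\section{Main Result}\label{sec:main}

\subsection{The minimising movement scheme}

Let $\calC$ be the closure of $(0,M)$ in $\R$, fix $\frakm\in(0,M)$, and let $\calX$ be the set of $u\in\LL^1(\Om)$ with values in $\calC$ and mean value $\frakm$.
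We write $\|\cdot\|$ for the norm of $\LL^2(\Om)$.
To a state $\bu=(u,z)\in\calX\times\LL^2(\Om)$ we always associate $q:=z-K(u)$, with the same accents and indices.
Its energy is
\[
\calE(\bu):=\int_\Om\Bigl(\frac12|\nabla u|^2+F(u)+\frac12q^2\Bigr)\dd x
\]
if $u\in\HH^1(\Om)$, and $+\infty$ otherwise.
The entropy is $\calU(u):=\int_\Om U(u)\dd x$, where $U''=1/m$ and $U(\frakm)=U'(\frakm)=0$.

Fix $\bu^0\in\dom\calE$ and a time step $\kappa>0$.
Given $\bu^{n-1}$ and $\theta\in(0,\kappa]$, consider the problem
\begin{equation}\label{eq:MMS}\tag{\textsf{MMS}}
\min_{\bu\in\calX\times\LL^2(\Om)}\Bigl\{\frac{\calD_n^2(\bu)}{2\theta}+\calE(\bu)\Bigr\},\qquad
\calD_n^2(\bu):=\W^2(u^{n-1},u)+\int_\Om\tau(u^{n-1})|z-z^{n-1}|^2\dd x,
\end{equation}
with $\W$ as in Subsection~\ref{ssec:distance}.
The next state $\bu^n$ is any minimiser for $\theta=\kappa$.
At a time $t=(n-1)\kappa+\theta$ with $0<\theta<\kappa$ we put $\ol\bu_\kappa(t):=\bu^n$ and $\ul\bu_\kappa(t):=\bu^{n-1}$.
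The De\,Giorgi interpolant $\wt\bu_\kappa(t)$ is any minimiser of~\eqref{eq:MMS}, selected measurably in $t$.
All three interpolants equal $\bu^n$ at $t=n\kappa$, and $\wh z_\kappa$ denotes the piecewise affine interpolant of $(z^n)$.

\subsection{Assumptions on the data}

\begin{assumption}[Domain]\label{as:domain}
The set $\Om\subset\R^d$, $d\ge1$, is a bounded convex domain of class $\CC^3$.
\end{assumption}

\begin{assumption}[Mobility]
The function $m:\calC\to\R$ is concave and Lipschitz continuous. It is positive and of class $\CC^2$ on $(0,M)$, and zero at the finite endpoints.
\end{assumption}

\begin{assumption}[Potential]\label{as:potential}
The potential $F\in\CC^0(\calC)\cap\CC^2((0,M))$ satisfies $mF''\ge-c_1(1+m)$ for some $c_1>0$.
The pressure $P(r):=\int_\frakm^rmF''$ extends continuously to $\calC$, and $|P(r)|\le C(1+r^\omega+|F(r)|)$ for some $\omega\in[2,\infty)$ with $\HH^2(\Om)\hookrightarrow\LL^\omega(\Om)$.
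\end{assumption}

\begin{assumption}[Coefficients]\label{as:coeff}
The functions $A$ and $\tau$ are continuous and bounded on $\calC$, and $\inf\tau>0$.
\end{assumption}

These conditions follow from the standing assumptions of~\cite{GHL26}.
There, $mm''$ is in addition bounded, $F$ has polynomial growth, and the smoothness of $\pa\Om$ increases with $d$.

\subsection{Main result and strategy}

We call a vector field $\bz$ \emph{tangential} if $\bz\cdot\n=0$ on $\pa\Om$, and we let $\HH^2_\n(\Om)$ be the space of $u\in\HH^2(\Om)$ with tangential gradient.
Let $\bu\in\dom\calE$ with $u\in\HH^2_\n(\Om)$; then $P(u)\in\LL^1(\Om)$ by Assumption~\ref{as:potential}.
A field $\bj\in\LL^1(\Om;\R^d)$ is the \emph{constitutive flux} of $\bu$ if
\begin{equation}\label{eq:flux}
\int_\Om\bj\cdot\bz\dd x=-\int_\Om\bigl(\Delta u+A(u)q\bigr)\divv\bigl(m(u)\bz\bigr)\dd x+\int_\Om P(u)\divv\bz\dd x
\end{equation}
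for all tangential $\bz\in\CC^1(\cOm;\R^d)$.
There is at most one such field.
We also set
\[
\calQ(\bu):=\int_\Om\bigl(|\Delta u|^2+F''(u)|\nabla u|^2+A(u)q\,\Delta u\bigr)\dd x .
\]
Almost everywhere on $\{m(u)=0\}$ one has $\nabla u=0$ and $\Delta u=0$.
On this set $F''(u)|\nabla u|^2$ is read as zero, as are all quotients $0/0$.

\begin{theorem}\label{th:main}
Let Assumptions~\ref{as:domain}--\ref{as:coeff} hold and $\bu^0\in\dom\calE$.
The scheme is solvable for every $\kappa>0$.
For $t>0$ the functions $\ol u_\kappa(t)$, $\wt u_\kappa(t)$ lie in $\HH^2_\n(\Om)$, and the states $\ol\bu_\kappa(t)$, $\wt\bu_\kappa(t)$ have constitutive fluxes $\ol\bj_\kappa(t)$, $\wt\bj_\kappa(t)$.

For every sequence $\kappa\downarrow0$ there are a subsequence, a bounded and weakly continuous curve $u:[0,\infty)\to\calX\cap\HH^1(\Om)$, a function $z$ and a field $\bj\in\LL^2(0,\infty;\LL^{4/3}(\Om;\R^d))$ such that, for all compact intervals $I\subset[0,\infty)$,
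\begin{subequations}\label{eq:conv}
\begin{alignat}{2}
\ol u_\kappa(t),\ul u_\kappa(t),\wt u_\kappa(t)&\weakto u(t)&\quad&\text{in }\HH^1(\Om)\text{ for every }t\ge0,\label{eq:convA}\\
\ol u_\kappa,\ul u_\kappa,\wt u_\kappa&\to u&&\text{in }\LL^2(I;\HH^1(\Om)),\label{eq:convB}\\
\ol u_\kappa,\wt u_\kappa&\weakto u&&\text{in }\LL^2(I;\HH^2_\n(\Om)),\label{eq:convC}\\
\ol z_\kappa,\ul z_\kappa,\wh z_\kappa,\wt z_\kappa&\to z&&\text{in }\LL^2(\Om)\text{ uniformly on }I,\label{eq:convD}\\
\ol z_\kappa,\ul z_\kappa,\wh z_\kappa,\wt z_\kappa&\overset{*}{\weakto}z&&\text{in }\LL^\infty(0,\infty;\LL^2(\Om)),\label{eq:convE}\\
\pa_t\wh z_\kappa&\weakto\pa_tz&&\text{in }\LL^2(0,\infty;\LL^2(\Om)),\label{eq:convF}\\
\ol\bj_\kappa,\wt\bj_\kappa&\weakto\bj&&\text{in }\LL^2(I;\LL^{4/3}(\Om;\R^d)).\label{eq:convG}
\end{alignat}
\end{subequations}
The limit $\bu=(u,z)$ has the following properties.
\begin{enumerate}
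\item It is a \emph{weak solution} of~\eqref{eq:VPS} with $\bu(0)=\bu^0$. That is, $\pa_tz=-q/\tau(u)$, the field $\bj(t)$ is the constitutive flux of $\bu(t)$ for a.e.\ $t>0$, and
\begin{equation}\label{eq:CE}
\int_0^\infty\!\!\int_\Om(u\,\pa_t\eta+\bj\cdot\nabla\eta)\dd x\dd t=0\qquad\text{for all }\eta\in\CC^1_c((0,\infty)\times\cOm).
\end{equation}
\item For all $t\ge0$ it satisfies the \emph{energy-dissipation inequality}
\begin{equation}\label{eq:EDI}
\calE(\bu(t))+\int_0^t\!\int_\Om\Bigl(\frac{|\bj|^2}{m(u)}+\frac{q^2}{\tau(u)}\Bigr)\dd x\dd s\le\calE(\bu^0).
\end{equation}
\item For all $t\ge0$ it satisfies the \emph{entropy-dissipation equality}
\begin{equation}\label{eq:entropy}
\calU(u(t))+\int_0^t\calQ(\bu(s))\dd s=\calU(u^0).
\end{equation}
If $z^0\in\LL^\infty(\Om)$, and if $M<+\infty$ or $d\le3$, then $z\in\LL^\infty_{\mathrm{loc}}([0,\infty);\LL^\infty(\Om))$.
\end{enumerate}
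\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains~\cite[Theorem~2.11]{GHL26}, including all convergences listed in~\cite[Proposition~5.1]{GHL26}.
In that paper, \eqref{eq:entropy} is obtained as an inequality, and both this inequality and the strong convergence~\eqref{eq:convD} require $z^0\in\LL^\infty(\Om)$ and further conditions on $d$, $F$, $\tau$ and $K$.
Two intermediate results of~\cite{GHL26}, the $O(\sqrt\kappa)$ consistency error and the time-discrete entropy inequality, are neither needed nor reproved here.
\end{remark}

\paragraph{Key ingredients.}
Let $S_h$ be the Neumann heat semigroup, and let $b(x,r)$ be a vector field with compact support in $\Om\times(0,M)$.
Our competitor is
\begin{equation}\label{eq:T}
T_\ve u:=S_hu-\ve\divv\bigl(b(\cdot,S_hu)\bigr),\qquad h:=\ve^{3/2}.
\end{equation}
Smoothing moves an $\HH^2_\n$-density by only $O(h)=o(\ve)$ in the distance $\W$.
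On the other hand, it turns \emph{any} density into one whose gradient, where $b$ acts, is at most of order $h^{-1/2}$ up to a logarithm.
Since $\ve\ll h^{1/2}$, the Euler step is then uniformly small.
It therefore respects the bounds on $u$, and it can be applied along a whole transport path, about whose regularity nothing needs to be known.
Letting $\ve\to0$ at a fixed minimiser produces its constitutive flux, while the choice $\ve=\kappa$ produces the evolution equation.

The compact support of $b$ keeps the Euler step away from the singularities and the growth of $F$.
This restriction is removed once, for a single state, in Lemma~\ref{le:global}.
The same lemma gives the entropy equality.

\section{Preliminaries}\label{sec:prelim}

Constants $C$ depend only on the data, on $\calE(\bu^0)$ and, where it occurs, on the field $b$.
With $\delta(r):=\min\{r,M-r\}$, concavity and Lipschitz continuity give
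\begin{equation}\label{eq:m}
C^{-1}\min\{1,\delta\}\le m\le C\delta .
\end{equation}
In particular, $U$ is continuous on $\calC$ and $0\le U(r)\le C(1+r^2)$.

\subsection{The transport distance}\label{ssec:distance}

Consider non-negative measures $\rho$ on $\cOm$ of mass $\frakm|\Om|$, subject to $\rho\le M\dd x$ if $M<+\infty$.
If $\rho=u\dd x+\rho^\perp$ is the Lebesgue decomposition, put $m[\rho]:=m(u)\dd x+m_\infty\rho^\perp$, where $m_\infty:=\lim_{r\to\infty}m(r)/r$; the last term is absent for $M<+\infty$.
Note that $m[\rho]\le C\rho$.

A \emph{path} is a weakly* continuous curve $(\rho_s)_{s\in[0,1]}$ of such measures, together with a Borel field $\bxi$, such that
\[
\pa_s\rho_s+\divv\bigl(\bxi_s\,m[\rho_s]\bigr)=0,\qquad a^2:=\int_0^1\!\int_{\cOm}|\bxi_s|^2\dd m[\rho_s]\dd s<\infty .
\]
Continuity equations are always tested with functions that are $\CC^1$ up to $\pa\Om$, so they include the no-flux condition.
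The number $a^2$ is the \emph{action}, and $\W(u_0,u_1)$ is the infimum of $a$ over all paths from $u_0$ to $u_1$.
This is the definition of~\cite{DNS09,LM10,GHL26}, with the recession term written out.
For a path of densities $v$ with flux $\bw=m(v)\bxi$, the action is
\[
\|\bw\|_v^2:=\int_0^1\!\int_\Om\frac{|\bw|^2}{m(v)}\dd x\dd s .
\]
By~\cite{DNS09,LM10}, $\W$ satisfies the triangle inequality and is weakly* lower semicontinuous.
The Cauchy--Schwarz inequality shows that
\begin{equation}\label{eq:dual}
\|u_0-u_1\|_{\CC^1(\cOm)^*}\le C\,\W(u_0,u_1).
\end{equation}

\subsection{The heat semigroup}

The Neumann heat kernel $p_h(x,x')$ is symmetric, positive and of class $\CC^2$ on $(0,\infty)\times\cOm\times\cOm$, and it has unit integral in each space variable.
We write $S_h\rho(x):=\int p_h(x,x')\dd\rho(x')$, for measures as well as for functions.
Since $\Om$ is convex, we have the classical bounds
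\begin{equation}\label{eq:heat}
|\nabla S_hf|\le S_h|\nabla f|\quad\text{for }f\in\HH^1(\Om),\qquad p_h\le Ch^{-d/2}\quad\text{for }h\le1;
\end{equation}
see~\cite{WY13} and~\cite[Theorem~3.2.9]{Dav89}.
We also use the elliptic estimate $\|\nabla^2f\|\le C\|\Delta f\|$ on $\HH^2_\n(\Om)$.

Every affine majorant $m(r)\le\alpha r+\alpha'$ gives $m[\rho]\le\alpha\rho+\alpha'\dd x$.
Applying $S_h$ and taking the infimum over majorants, we find $S_h(m[\rho])\le m(S_h\rho)$.
As $|\nabla S_hf|^2\le S_h|\nabla f|^2$, the symmetry of $p_h$ yields
\begin{equation}\label{eq:contract}
\int_{\cOm}|\nabla S_hf|^2\dd m[\rho]\le\int_\Om m(S_h\rho)|\nabla f|^2\dd x\qquad\text{for }f\in\HH^1(\Om).
\end{equation}

The next two estimates are known, and we include their short proofs.
The first is a form of Hamilton's gradient estimate~\cite{Ham93}, obtained by the semigroup argument of~\cite{BL06}.
The second is due to Lions and Villani~\cite{LV95}.

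\begin{lemma}
For $0<h\le\frac12$,
\begin{equation}\label{eq:kernel}
|\nabla_xp_h|\le C\Lambda_h(1+p_h),\qquad\text{where }\Lambda_h:=\sqrt{|\log h|/h}.
\end{equation}
For $u\in\calX\cap\HH^2_\n(\Om)$,
\begin{equation}\label{eq:LV}
\Bigl\|\frac{|\nabla u|^2}{\delta(u)}\Bigr\|\le C\|\Delta u\|,\qquad
\calI(u):=\int_\Om\frac{|\nabla u|^2}{m(u)}\dd x\le C\bigl(\|\Delta u\|+\|\nabla u\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x'$ and put $f_r:=p_{h-r}(\cdot,x')$, so that $S_rf_r=f_0$.
By Cauchy--Schwarz and~\eqref{eq:heat},
\[
\frac{\mathrm d}{\mathrm dr}S_r(f_r\log f_r)=S_r\Bigl(\frac{|\nabla f_r|^2}{f_r}\Bigr)\ge\frac{(S_r|\nabla f_r|)^2}{S_rf_r}\ge\frac{|\nabla f_0|^2}{f_0}.
\]
Integrating over $(0,h/2)$ and using $f_{h/2}\le Ch^{-d/2}$, we get $\frac h2|\nabla f_0|^2\le f_0^2\log(Ch^{-d/2}/f_0)$.
This implies~\eqref{eq:kernel}, because $f_0^2\log(1/f_0)\le1$.

Next let $v=S_hu$ or, if $M<+\infty$, $v=M-S_hu$.
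Then $v$ is positive on $\cOm$, and an integration by parts gives
\[
\int_\Om\frac{|\nabla v|^4}{v^2}\dd x=\int_\Om\frac{\divv(|\nabla v|^2\nabla v)}{v}\dd x\le C\|\nabla^2v\|\,\Bigl\|\frac{|\nabla v|^2}{v}\Bigr\| .
\]
Since $\|\nabla^2v\|\le C\|\Delta u\|$, the first bound in~\eqref{eq:LV} follows from Fatou's lemma as $h\to0$.
The second one then follows from~\eqref{eq:m}.
\end{proof}

\subsection{A local form of the constitutive relation}

Let $\calB:=\CC_c^2(\Om\times(0,M);\R^d)$.
For $b\in\calB$ we write $b[u](x):=b(x,u(x))$ and $\beta(x,r):=b(x,r)/\sqrt{m(r)}$; the field $\beta$ is bounded and continuous.
We fix a compact interval $J\subset(0,M)$ with $\supp b\subset\Om\times J$.
For $u\in\calX\cap\HH^2(\Om)$ and $z\in\LL^2(\Om)$ put
\[
N_b(u,z):=\int_{\{u\in J\}}\bigl(-\Delta u+g(u,z)\bigr)\divv b[u]\dd x,\qquad g(r,z):=F'(r)-A(r)(z-K(r)).
\]
Note that $\divv b[u]$ vanishes outside $\{u\in J\}$.

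Suppose that $u_k\to u$ strongly in $\LL^2(I;\HH^1(\Om))$ and weakly in $\LL^2(I;\HH^2(\Om))$, and that $z_k\weakto z$ in $\LL^2(I\times\Om)$.
Then $\varphi(u_k)\divv b[u_k]\to\varphi(u)\divv b[u]$ in $\LL^2(I\times\Om)$ for every $\varphi\in\CC^0((0,M))$, and hence
\begin{equation}\label{eq:stable}
\int_IN_b(u_k,z_k)\dd t\to\int_IN_b(u,z)\dd t .
\end{equation}

We call $\by\in\LL^2(\Om;\R^d)$ a \emph{reduced flux} of $\bu$ if
\begin{equation}\label{eq:reduced}
N_b(\bu)=\int_\Om\by\cdot\beta[u]\dd x\qquad\text{for all }b\in\calB.
\end{equation}
Thus the flux is prescribed only where the equation is non-degenerate, in the spirit of~\cite{BF90}.
By the following lemma, no information is lost.

\begin{lemma}\label{le:global}
Let $\bu\in\dom\calE$ with $u\in\HH^2_\n(\Om)$ have a reduced flux $\by$.
Then $\sqrt{m(u)}\,\by$ is the constitutive flux of $\bu$, and
\begin{equation}\label{eq:Q}
\calQ(\bu)=-\int_\Om\by\cdot\frac{\nabla u}{\sqrt{m(u)}}\dd x .
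\end{equation}
\end{lemma}

\begin{proof}
Take $b(x,r)=\gamma(r)\bz(x)$ in~\eqref{eq:reduced}, with $\gamma\in\CC^2_c((0,M))$ and $\bz\in\CC_c^\infty(\Om;\R^d)$.
Integrating the term with $F'$ by parts, we obtain
\begin{equation}\label{eq:gamma}
\int_\Om\frac{\gamma(u)}{\sqrt{m(u)}}\,\by\cdot\bz\dd x=-\int_\Om\bigl(\Delta u+A(u)q\bigr)\divv\bigl(\gamma(u)\bz\bigr)\dd x-\int_\Om\gamma(u)F''(u)\nabla u\cdot\bz\dd x .
\end{equation}
By~\eqref{eq:LV} we have $\nabla\gamma(u)\in\LL^4$, so both sides are continuous in the norm $\|\bz\|_{\LL^4}+\|\divv\bz\|$.
Every tangential $\bz\in\HH^1\cap\LL^4$ is a limit of fields in $\CC_c^\infty(\Om;\R^d)$ for this norm.
Indeed, we extend $\bz$ by zero, which creates no divergence on $\pa\Om$, contract it towards an interior point of $\Om$, and mollify.
Hence~\eqref{eq:gamma} holds for all such $\bz$.

Choose $\chi_k\in\CC_c^\infty((0,M))$ with $0\le\chi_k\uparrow1$ and $|\chi_k'|\le C/\delta$, such that $\chi_k=1$ on any given compact subset of $(0,M)$ for large $k$.

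First let $\gamma=\chi_km$, and let $\bz\in\CC^1(\cOm;\R^d)$ be tangential.
By~\eqref{eq:m} the derivatives $(\chi_km)'$ are uniformly bounded, so $(\chi_km)(u)\to m(u)$ in $\HH^1(\Om)$.
The last term in~\eqref{eq:gamma}, with its sign, equals $\int_\Om P_k(u)\divv\bz\dd x$, where $P_k(r):=\int_\frakm^r\chi_kmF''$.
From $m|F''|\le mF''+2c_1(1+m)$ we see that $P_k\to P$ pointwise on $\calC$ and $|P_k(r)|\le|P(r)|+C(1+r^2)$.
Dominated convergence gives~\eqref{eq:flux} with $\bj=\sqrt{m(u)}\,\by$.

Now let $\gamma=\chi_k$ and $\bz=\chi_l(u)\nabla u$, where $\chi_l=1$ on $\supp\chi_k$.
This field is tangential, and it lies in $\HH^1\cap\LL^4$ by~\eqref{eq:LV}.
Again by~\eqref{eq:LV} and dominated convergence,
\[
\divv\bigl(\gamma(u)\bz\bigr)=\chi_k(u)\Delta u+\chi_k'(u)|\nabla u|^2\to\Delta u\quad\text{in }\LL^2(\Om).
\]
Since $\calI(u)<\infty$, the left-hand side of~\eqref{eq:gamma} converges, and the negative part of $F''(u)|\nabla u|^2$ is integrable.
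Monotone convergence in the last term yields~\eqref{eq:Q}.
\end{proof}

\section{Analysis of the time-discrete scheme}\label{sec:discrete}

\subsection{Minimisers and basic bounds}

The function $G(r):=F(r)+c_1(U(r)+r^2/2)$ is convex, so $F(r)\ge-C(1+r^2)$.
Moreover, $\|u\|^2\le\eta\|\nabla u\|^2+C_\eta$ on $\calX\cap\HH^1(\Om)$ for every $\eta>0$.
Hence $\calE$ is bounded below, and its sublevel sets are bounded in $\HH^1(\Om)\times\LL^2(\Om)$.
By Rellich's theorem and Fatou's lemma, $\calE$ is weakly lower semicontinuous on this space.
The direct method thus solves~\eqref{eq:MMS}.
The set of minimisers is weakly compact and depends upper semicontinuously on $\theta$, so measurable selections exist.

Let $\bu_\theta$ be a minimiser and $e(\theta)$ the minimal value.
Since $e(\theta)\le\calE(\bu^{n-1})$, we have
\begin{equation}\label{eq:basic}
\bu_\theta\in\Sigma:=\{\calE\le\calE(\bu^0)\},\qquad\calD_n(\bu_\theta)\le C\sqrt\kappa .
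\end{equation}
Varying $z$ gives $\tau(u^{n-1})(z_\theta-z^{n-1})=-\theta q_\theta$.
With $L_\theta:=\W(u^{n-1},u_\theta)/\theta$ it follows that
\begin{equation}\label{eq:z}
\pa_t\wh z_\kappa=-\frac{\ol q_\kappa}{\tau(\ul u_\kappa)},\qquad
\frac{\calD_n^2(\bu_\theta)}{\theta^2}=L_\theta^2+\int_\Om\frac{q_\theta^2}{\tau(u^{n-1})}\dd x .
\end{equation}

We recall De\,Giorgi's argument~\cite[Section~3.1]{AGS08}.
The function $e$ is concave in $1/\theta$, hence locally Lipschitz, and $\vartheta\mapsto\calE(\bu_\theta)+\calD_n^2(\bu_\theta)/(2\vartheta)$ touches it from above at $\theta$.
Therefore $e'(\theta)=-\calD_n^2(\bu_\theta)/(2\theta^2)$ for a.e.\ $\theta$.
We integrate over $(0,\kappa)$, use $e\le\calE(\bu^{n-1})$, and sum over $n$.
Writing $\wt L_\kappa(t):=L_\theta$ and $\ol L_\kappa(t):=\W(u^{n-1},u^n)/\kappa$ for $t=(n-1)\kappa+\theta$, we arrive at
\begin{equation}\label{eq:DG}
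\calE(\ol\bu_\kappa(t))+\frac12\int_0^t\Bigl(\ol L_\kappa^2+\wt L_\kappa^2+\int_\Om\frac{\ol q_\kappa^2+\wt q_\kappa^2}{\tau(\ul u_\kappa)}\dd x\Bigr)\dd s\le\calE(\bu^0)\qquad\text{for all }t\ge0.
\end{equation}
In particular, $\ol L_\kappa$, $\wt L_\kappa$ and $\|\pa_t\wh z_\kappa\|$ are bounded in $\LL^2(0,\infty)$.

\subsection{The competitor}

We first record the effect of smoothing on states and on paths.

\begin{lemma}[Smoothing a state]\label{le:state}
Let $(u,z)\in\Sigma$, $h>0$ and $Y_h^2:=\frac1h\int_0^h\|\Delta S_ru\|^2\dd r$. Then $Y_h<\infty$ and
\[
\W(u,S_hu)\le Ch(1+Y_h),\qquad\calE(S_hu,z)\le\calE(u,z)-\tfrac h2Y_h^2+Ch .
\]
Moreover, $\|\Delta S_hu\|\le Y_h$, and $Y_h\le\|\Delta u\|$ if $u\in\HH^2_\n(\Om)$.
\end{lemma}

\begin{proof}
From $u$ to $S_hu$ the Dirichlet energy drops by exactly $hY_h^2$, which is therefore finite.
By~\eqref{eq:LV} we have $\int_0^h\calI(S_ru)\dd r\le Ch(1+Y_h)$.
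The path $s\mapsto S_{sh}u$ has action $h\int_0^h\calI(S_ru)\dd r$, and the distance bound follows.
Jensen's inequality gives $\int_\Om G(S_hu)\dd x\le\int_\Om G(u)\dd x$, whence
\[
\int_\Om\bigl(F(S_hu)-F(u)\bigr)\dd x\le c_1\int_0^h\bigl(\calI(S_ru)+\|\nabla S_ru\|^2\bigr)\dd r\le Ch(1+Y_h).
\]
Since $K$ is Lipschitz continuous, $\frac12\|q\|^2$ changes by at most $C\|S_hu-u\|\le ChY_h$.
Young's inequality now gives the energy bound.
The last assertions hold because $r\mapsto\|\Delta S_ru\|$ is non-increasing.
\end{proof}

That smoothing does not increase the action is well known~\cite{DNS09,CLSS10}.
We also need the two derivative bounds in the next lemma.

\begin{lemma}[Smoothing a path]\label{le:path}
Let $(\rho,\bxi)$ be a path of action $a^2$, let $0<h\le\frac12$, and put $v_s:=S_h\rho_s$.
Then $\pa_sv+\divv\bw=0$ for a field $\bw$ with $\|\bw\|_v\le a$, and
\begin{equation}\label{eq:path}
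|\nabla v|\le C\Lambda_h(1+v),\qquad\int_0^1\!\int_\Om\frac{|\pa_sv|^2}{1+v}\dd x\dd s\le C\Lambda_h^2a^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bound on $\nabla v$ is immediate from~\eqref{eq:kernel}.
Testing the continuity equation with $p_h(x,\cdot)$ shows that $s\mapsto v_s(x)$ is absolutely continuous, with
\[
\pa_sv_s(x)=\int_{\cOm}\nabla_{x'}p_h(x,\cdot)\cdot\bxi_s\dd m[\rho_s].
\]
By~\eqref{eq:kernel}, Cauchy--Schwarz and $m[\rho_s]\le C\rho_s$,
\[
|\pa_sv_s(x)|^2\le C\Lambda_h^2\bigl(1+v_s(x)\bigr)\int_{\cOm}\bigl(1+p_h(x,\cdot)\bigr)|\bxi_s|^2\dd m[\rho_s],
\]
and integration in $x$ and $s$ completes~\eqref{eq:path}.
Finally, for $\phi\in\CC^1([0,1]\times\cOm)$, estimate~\eqref{eq:contract} gives
\[
\int_0^1\!\int_\Om\phi\,\pa_sv\dd x\dd s=\int_0^1\!\int_{\cOm}\nabla S_h\phi_s\cdot\bxi_s\dd m[\rho_s]\dd s\le a\Bigl(\int_0^1\!\int_\Om m(v)|\nabla\phi|^2\dd x\dd s\Bigr)^{1/2}.
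\]
The Riesz representation theorem provides $\bw$.
\end{proof}

Now fix $b\in\calB$ and define $T_\ve$ by~\eqref{eq:T}.
The choice $h=\ve^{3/2}$ enters only through
\[
h=o(\ve)\qquad\text{and}\qquad\ve\Lambda_h=o(1)\qquad\text{as }\ve\to0.
\]
In the following lemma, which is the core of the proof, the smallness of $\ve$ and the terms $o(\cdot)$ are \emph{uniform} with respect to the path and the state.

\begin{lemma}[Cost of the competitor]\label{le:T}
For small $\ve$ the map $T_\ve$ sends $\calX$ into itself and has the following properties.
\begin{enumerate}
\item If the path in Lemma~\ref{le:path} joins $u_0\in\calX$ to $u_1\in\calX$, then
\begin{equation}\label{eq:Tdist}
\W(S_hu_0,T_\ve u_1)\le\bigl\|\bw+\ve b[v]\bigr\|_v+o(1)(a+\ve).
\end{equation}
\item If $(u,z)\in\Sigma$ and $u\in\HH^2_\n(\Om)$, then
\begin{equation}\label{eq:Tenergy}
\calE(T_\ve u,z)\le\calE(u,z)-\ve N_b(S_hu,z)+o(\ve)\bigl(1+\|\Delta u\|^2\bigr).
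\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We switch on the perturbation linearly along the path, a device familiar from~\cite{DS08}:
\[
\sigma_s:=v_s-s\ve\divv b[v_s].
\]
This curve joins $S_hu_0$ to $T_\ve u_1$ and conserves mass.
It agrees with $v$ outside $\{v\in J\}$, and on that set $|\sigma-v|\le C\ve\Lambda_h=o(1)$ by~\eqref{eq:path}.
Since $J$ is compact in $(0,M)$, we infer that $\sigma_s\in\calX$ and $m(\sigma)\ge(1-o(1))\,m(v)$.
For constant paths this shows $T_\ve\calX\subset\calX$.
The curve $\sigma$ solves the continuity equation with the flux
\[
\bw+\ve\,\pa_s\bigl(s\,b[v]\bigr)=\bw+\ve b[v]+s\ve\,(\pa_rb)[v]\,\pa_sv .
\]
The last term is supported in $\{v\in J\}$, so by~\eqref{eq:path} its norm $\|\cdot\|_v$ is at most $C\ve\Lambda_ha=o(1)a$.
As $\|\cdot\|_\sigma\le(1+o(1))\|\cdot\|_v$ and $\|\bw+\ve b[v]\|_v\le a+C\ve$, we obtain~\eqref{eq:Tdist}.

(ii) Put $v:=S_hu$ and $f:=\divv b[v]\in\CC_c^1(\Om)$, so that $T_\ve u=v-\ve f$. Then
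\[
\calE(v-\ve f,z)-\calE(v,z)=-\ve N_b(v,z)+\frac{\ve^2}2\|\nabla f\|^2-\ve\int_0^1\!\int_\Om\bigl(g(v-s\ve f,z)-g(v,z)\bigr)f\dd x\dd s .
\]
Both $f$ and $\nabla f$ vanish outside $\{v\in J\}$.
On that set, $|f|\le C(1+|\nabla v|)$ and $|\nabla f|\le C(1+|\nabla v|^2+|\nabla^2v|)$.
Hence $\|f\|\le C$, and $\|\nabla f\|\le C(1+\|\Delta u\|)$ by~\eqref{eq:LV}.
As in (i), $\ve\|f\|_{\LL^\infty}=o(1)$.
Since $F'$, $A$ and $AK$ are uniformly continuous near $J$, the difference of the values of $g$ is bounded by $o(1)(1+|z|)$, and the last term is $o(\ve)$.
It remains to note that $\calE(v,z)\le\calE(u,z)+Ch$ by Lemma~\ref{le:state}.
\end{proof}

\subsection{Regularity and fluxes of minimisers}

\begin{proposition}\label{pr:slope}
Let $\bu=(u,z)$ be a minimiser of~\eqref{eq:MMS} and $L:=\W(u^{n-1},u)/\theta$.
Then $u\in\HH^2_\n(\Om)$ with $\|\Delta u\|\le C(1+L)$, and $\bu$ has a reduced flux $\by$ with $\|\by\|\le L$.
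\end{proposition}

\begin{proof}
Minimality and the triangle inequality give
\begin{equation}\label{eq:slope}
\calE(u,z)-\calE(v,z)\le L\,\W(u,v)+\frac{1}{2\theta}\W^2(u,v)\qquad\text{for all }v\in\calX.
\end{equation}
For $v=S_hu$, Lemma~\ref{le:state} turns this into
\[
\tfrac12Y_h^2\le C+CL(1+Y_h)+C\tfrac h\theta(1+Y_h)^2 .
\]
Thus $\|\Delta S_hu\|\le Y_h\le C(1+L)$ for all small $h$, and the first claim follows as $h\to0$.

Next take $v=T_\ve u$.
Lemma~\ref{le:state} and~\eqref{eq:Tdist}, applied to the constant path with $a=0$, give $\W(u,T_\ve u)\le\ve\|\beta[S_hu]\|+o(\ve)$.
We insert this bound and~\eqref{eq:Tenergy} into~\eqref{eq:slope}, divide by $\ve$, and let $\ve\to0$.
Since $S_hu\to u$ in $\HH^2(\Om)$, we get
\[
N_b(\bu)\le L\,\|\beta[u]\|\qquad\text{for all }b\in\calB .
\]
Both $N_b(\bu)$ and $\beta[u]$ are linear in $b$.
Hence $\beta[u]\mapsto N_b(\bu)$ is a well-defined functional of norm at most $L$ on a subspace of $\LL^2(\Om;\R^d)$, and $\by$ is its Riesz representative.
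\end{proof}

Let $\ol\by_\kappa(t)$ and $\wt\by_\kappa(t)$ be the reduced fluxes of $\ol\bu_\kappa(t)$ and $\wt\bu_\kappa(t)$, set to zero where the mobility vanishes.
By Lemma~\ref{le:global}, the constitutive fluxes exist and are given by
\[
\ol\bj_\kappa=\sqrt{m(\ol u_\kappa)}\,\ol\by_\kappa,\qquad\wt\bj_\kappa=\sqrt{m(\wt u_\kappa)}\,\wt\by_\kappa .
\]
All these fields are measurable in time by~\eqref{eq:flux} and Pettis' theorem.
In view of~\eqref{eq:DG}, the fields $\ol\by_\kappa,\wt\by_\kappa$ are bounded in $\LL^2((0,\infty)\times\Om)$, and $\ol u_\kappa,\wt u_\kappa$ are bounded in $\LL^2(0,T;\HH^2(\Om))$ for every $T$.

\subsection{An approximate Euler--Lagrange inequality}

It remains to relate these fluxes to the actual motion of mass.
In this subsection $\kappa$ is small, $\ve=\kappa$ and $h=\kappa^{3/2}$.
For every $n\ge1$ choose a path from $u^{n-1}$ to $u^n$ with action $a_n^2\le(1+\kappa)\W^2(u^{n-1},u^n)$, and let $(v^n,\bw^n)$ be its smoothed version from Lemma~\ref{le:path}.
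For $t=(n-1+s)\kappa$ with $s\in(0,1]$ put
\[
v_\kappa(t):=v^n_s,\qquad\by_\kappa(t):=\frac{\bw_s^n}{\kappa\sqrt{m(v^n_s)}} .
\]
These objects do not depend on $b$.
The pieces match at the nodes, where $v_\kappa(n\kappa)=S_hu^n$.
Consequently,
\begin{equation}\label{eq:CEkappa}
\pa_tv_\kappa+\divv\bigl(\sqrt{m(v_\kappa)}\,\by_\kappa\bigr)=0,\qquad
\int_0^\infty\|\by_\kappa\|^2\dd t\le\sum_{n\ge1}\frac{a_n^2}{\kappa}\le2\int_0^\infty\ol L_\kappa^2\dd t\le C .
\end{equation}
By~\eqref{eq:path} and Cauchy--Schwarz we also have
\begin{equation}\label{eq:close}
\|v_\kappa(t)-S_h\ol u_\kappa(t)\|_{\LL^1(\Om)}\le C\kappa\Lambda_h\ol L_\kappa(t)=o(1)\,\ol L_\kappa(t).
\end{equation}

\begin{proposition}\label{pr:EL}
For every $b\in\calB$ and every compact interval $I\subset(0,\infty)$,
\[
\limsup_{\kappa\to0}\int_I\Bigl(N_b(S_h\ol u_\kappa,\ol z_\kappa)-\int_\Om\by_\kappa\cdot\beta[v_\kappa]\dd x\Bigr)\dd t\le\frac12|I|\,|\Om|\,\|\beta\|_\infty^2 .
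\]
\end{proposition}

\begin{proof}
Let $n\ge2$, $I_n:=((n-1)\kappa,n\kappa]$ and $R_n:=a_n+\kappa(1+\|\Delta u^{n-1}\|+\|\Delta u^n\|)$.
Lemma~\ref{le:state} gives $\W(u^{n-1},S_hu^{n-1})\le o(1)R_n$.
Together with~\eqref{eq:Tdist}, this shows
\[
\W(u^{n-1},T_\kappa u^n)\le\bigl\|\bw^n+\kappa b[v^n]\bigr\|_{v^n}+o(1)R_n .
\]
The norm on the right is at most $CR_n$.
Squaring and using $\|\bw^n\|_{v^n}\le a_n$, we find
\[
\frac{\W^2(u^{n-1},T_\kappa u^n)-\W^2(u^{n-1},u^n)}{2\kappa}\le\int_{I_n}\!\int_\Om\Bigl(\by_\kappa\cdot\beta[v_\kappa]+\frac12|\beta[v_\kappa]|^2\Bigr)\dd x\dd t+o(1)\frac{R_n^2}\kappa .
\]
By the minimality of $\bu^n$ and by~\eqref{eq:Tenergy}, the left-hand side is at least
\[
\calE(u^n,z^n)-\calE(T_\kappa u^n,z^n)\ge\int_{I_n}N_b(S_h\ol u_\kappa,\ol z_\kappa)\dd t-o(1)\frac{R_n^2}\kappa .
\]
We sum over all $n$ with $I_n\subset I$; for small $\kappa$ these satisfy $n\ge2$.
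The factors $o(1)$ do not depend on $n$, and the sum of the $R_n^2/\kappa$ stays bounded by~\eqref{eq:CEkappa} and the $\LL^2(0,T;\HH^2(\Om))$-bound on $\ol u_\kappa$.
The part of $I$ that is not covered has length at most $2\kappa$.
It contributes $O(\sqrt\kappa)$, since the time integrand in the statement is bounded by $C(1+\|\Delta\ol u_\kappa\|+\|\by_\kappa\|)$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:limit}

The assertions for fixed $\kappa$ were proved in Section~\ref{sec:discrete}.
We now let $\kappa\to0$ and do not relabel subsequences.

\medskip\noindent
\textbf{Step 1:} Convergence of the phase field.\\
The piecewise affine interpolants of $(u^n)$ are bounded in $\HH^1(\Om)$.
By~\eqref{eq:dual} and~\eqref{eq:DG} they are uniformly $\frac12$-H\"older continuous in $\CC^1(\cOm)^*$.
On bounded subsets of $\HH^1(\Om)$, which are precompact in $\LL^2(\Om)$, smallness of a difference in $\CC^1(\cOm)^*$ implies its smallness in $\LL^2(\Om)$.
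By the Ascoli--Arzel\`a theorem, a subsequence therefore converges in $\LL^2(\Om)$, locally uniformly in time, to a continuous curve $u$ with $u(0)=u^0$.
By~\eqref{eq:basic} and~\eqref{eq:dual}, the interpolants $\ol u_\kappa$, $\ul u_\kappa$, $\wt u_\kappa$ converge to $u$ in the same sense.
So does $S_h\ol u_\kappa$ with $h=\kappa^{3/2}$, because $\|S_hf-f\|\le\sqrt h\,\|\nabla f\|$.

The $\HH^1$-bound gives~\eqref{eq:convA} and shows that $u$ is bounded and weakly continuous in $\HH^1(\Om)$.
The $\HH^2$-bounds and the inequality $\|\nabla f\|^2\le\|f\|\,\|\Delta f\|$ on $\HH^2_\n(\Om)$ give~\eqref{eq:convB} and~\eqref{eq:convC} for $\ol u_\kappa$ and $\wt u_\kappa$, and likewise for $S_h\ol u_\kappa$.
For $\ul u_\kappa$ we argue in the same way on $I\setminus[0,\kappa)$, while $[0,\kappa)$ contributes $O(\sqrt\kappa)$ to the norm in~\eqref{eq:convB}.
Finally, $v_\kappa\to u$ in $\LL^1(I\times\Om)$ by~\eqref{eq:close}.

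\medskip\noindent
\textbf{Step 2:} Convergence of the stress variable.\\
Define $z$ as the solution in $\LL^2(\Om)$ of the linear equation $\pa_tz=-(z-K(u))/\tau(u)$ with $z(0)=z^0$.
By~\eqref{eq:basic}, the four interpolants of $(z^n)$ differ by $O(\sqrt\kappa)$ in $\LL^2(\Om)$.
Hence~\eqref{eq:z} gives
\[
\|\pa_t(\wh z_\kappa-z)\|\le C\|\wh z_\kappa-z\|+C\sqrt\kappa+C\|\ol u_\kappa-u\|+\Bigl\|\Bigl(\frac1{\tau(\ul u_\kappa)}-\frac1{\tau(u)}\Bigr)q\Bigr\| .
\]
The last term tends to zero in $\LL^2(0,T)$ by dominated convergence, so Gronwall's lemma yields~\eqref{eq:convD}.
The uniform bounds then imply~\eqref{eq:convE} and~\eqref{eq:convF}.
By lower semicontinuity, $\bu(t)\in\Sigma$ for all $t$.

The equation for $z$ also gives $|z(t,x)|\le|z^0(x)|+C\int_0^tu(s,x)\dd s$.
If $M<+\infty$ or $d\le3$, then $u\in\LL^2(0,T;\LL^\infty(\Om))$ for all $T$, which proves the last claim of~(iii).

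\medskip\noindent
\textbf{Step 3:} Identification of the flux.\\
Along a subsequence, $\ol\by_\kappa$, $\wt\by_\kappa$ and $\by_\kappa$ converge weakly in $\LL^2((0,\infty)\times\Om)$ to fields $\ol\by$, $\wt\by$ and $\by$.
For $b\in\calB$, the fields $\beta[\ol u_\kappa]$, $\beta[\wt u_\kappa]$ and $\beta[v_\kappa]$ all converge to $\beta[u]$ in $\LL^2(I\times\Om)$.
Thus~\eqref{eq:stable} and Proposition~\ref{pr:EL} yield
\[
\int_I\Bigl(N_b(\bu)-\int_\Om\by\cdot\beta[u]\dd x\Bigr)\dd t\le\frac12|I|\,|\Om|\,\|\beta\|_\infty^2
\]
for every compact interval $I\subset(0,\infty)$.
The left-hand side is linear in $b$, and the right-hand side is quadratic.
Replacing $b$ by $\lambda b$ with small $\lambda$ of either sign, we see that the left-hand side vanishes.
It also vanishes with $\ol\by$ or $\wt\by$ in place of $\by$, by passing to the limit in~\eqref{eq:reduced}.

Since $I$ is arbitrary and $\calB$ is separable, $\by(t)$, $\ol\by(t)$ and $\wt\by(t)$ are reduced fluxes of $\bu(t)$ for a.e.\ $t$.
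By Lemma~\ref{le:global} and the uniqueness of the constitutive flux,
\[
\bj:=\sqrt{m(u)}\,\by=\sqrt{m(u)}\,\ol\by=\sqrt{m(u)}\,\wt\by
\]
is the constitutive flux of $\bu$ at almost every time.
It lies in $\LL^2(0,\infty;\LL^{4/3})$ because $\sqrt{m(u)}$ is bounded in $\LL^4(\Om)$.
The function $\sqrt m$ is $\frac12$-H\"older continuous.
Hence $\sqrt{m(\ol u_\kappa)}$ and $\sqrt{m(\wt u_\kappa)}$ converge to $\sqrt{m(u)}$ in $\LL^\infty(I;\LL^4(\Om))$, which gives~\eqref{eq:convG}.
Likewise $\sqrt{m(v_\kappa)}\to\sqrt{m(u)}$ in $\LL^2(I\times\Om)$, so~\eqref{eq:CEkappa} turns into~\eqref{eq:CE}.
This proves~(i).

\medskip\noindent
\textbf{Step 4:} Energy-dissipation inequality.\\
In~\eqref{eq:DG} we use $\ol L_\kappa\ge\|\ol\by_\kappa\|$ and $\wt L_\kappa\ge\|\wt\by_\kappa\|$.
The energy and these norms are weakly lower semicontinuous, and the terms with $\ol q_\kappa$ and $\wt q_\kappa$ converge by Steps~1 and~2.
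Since both $|\ol\by|^2$ and $|\wt\by|^2$ dominate $|\bj|^2/m(u)$, we obtain~\eqref{eq:EDI}.

\medskip\noindent
\textbf{Step 5:} Entropy-dissipation equality.\\
This step is a renormalisation argument and no longer involves the scheme.
With $\chi_k$ as in the proof of Lemma~\ref{le:global}, define $U_k$ by $U_k''=\chi_k/m$ and $U_k(\frakm)=U_k'(\frakm)=0$.
For any $h>0$, equation~\eqref{eq:CE} gives $\pa_tS_hu(x)=\int_\Om\nabla_{x'}p_h(x,x')\cdot\bj(x')\dd x'$.
The chain rule and Fubini's theorem then show
\[
\int_\Om\bigl(U_k(S_hu(t))-U_k(S_hu^0)\bigr)\dd x=\int_0^t\!\int_\Om\by\cdot\sqrt{m(u)}\,\nabla S_h\bigl(U_k'(S_hu)\bigr)\dd x\dd s .
\]
Let $h\to0$.
Since $U_k''$ is bounded and continuous, $S_h(U_k'(S_hu))\to U_k'(u)$ in $\LL^2(0,t;\HH^1(\Om))$.
By~\eqref{eq:contract},
\[
\int_\Om m(u)\bigl|\nabla S_h\bigl(U_k'(S_hu)\bigr)\bigr|^2\dd x\le\int_\Om\frac{\chi_k^2}{m}(S_hu)\,|\nabla S_hu|^2\dd x\le C_k .
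\]
The factor multiplying $\by$ therefore converges weakly in $\LL^2((0,t)\times\Om)$, and
\[
\int_\Om\bigl(U_k(u(t))-U_k(u^0)\bigr)\dd x=\int_0^t\!\int_\Om\chi_k(u)\,\by\cdot\frac{\nabla u}{\sqrt{m(u)}}\dd x\dd s .
\]
Now let $k\to\infty$.
On the left we have $U_k\uparrow U$.
On the right, dominated convergence applies because $\calI(u)\in\LL^1(0,t)$ by~\eqref{eq:LV}.
In view of~\eqref{eq:Q}, the limit is~\eqref{eq:entropy}.
This completes the proof.\hfill$\Box$

\section*{Conclusion}

The convergence theorem of~\cite{GHL26} follows from two direct estimates for the competitor~\eqref{eq:T}, one for the distance and one for the energy.
They hold because there is a range of smoothing times, between $\ve^2$ and $\ve$ up to a logarithm, in which the smoothing is invisible to first order while the Euler step is uniformly small.
In particular, the weak formulation can be derived from the scheme without flow interchange, and the bound on $mm''$ needed for that technique can be dropped.
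We have kept the Lipschitz continuity of $m$ and the convexity of $\Om$, and we make no claim beyond this setting.

\end{document}
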